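\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\La}{\operatorname{La}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}

\title{A short proof of an upper bound on the size of\\ diamond-free families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is diamond-free if it has no four distinct members $A,B,C,D$ with $A\subset B\subset D$ and $A\subset C\subset D$. Gr\'osz, Methuku and Tompkins proved that such a family has at most $\bigl(\frac{3+\sqrt2}{2}+o(1)\bigr)\midbin$ members. Their proof rests on an induction with several auxiliary parameters and on a long case analysis of real functions.

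We give a short, self-contained proof, with error term $O(1/n)$. We stop a random maximal chain when it first contains a member of a $\Lambda$-free family as a subset. A bijection, a transposition and a telescoping sum then replace both the induction and the case analysis.
\end{abstract}

\section{Introduction}

We write $2^{[n]}$ for the set of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. Sperner \cite{Sperner} showed that an antichain in $2^{[n]}$ has at most $\midbin$ members, and Erd\H{o}s \cite{Erdos} extended this to families without $k+1$ nested sets. Katona and Tarj\'an \cite{KT} began the study of other forbidden configurations.

\begin{defn}
For a finite poset $P$, a family $\F\subseteq2^{[n]}$ is \emph{$P$-free} if there is no order-preserving injection from $P$ to $\F$. The largest size of such a family is $\La(n,P)$.
\end{defn}

\begin{defn}[Posets $\Q_2$ and $\Lambda$]
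A copy of the \emph{diamond} $\Q_2$ consists of distinct sets $A,B,C,D$ with $A\subset B\subset D$ and $A\subset C\subset D$. A copy of $\Lambda$ consists of distinct sets $B,C,D$ with $B,C\subset D$. In both cases $B$ and $C$ may be comparable, so four nested sets form a diamond and three nested sets form a $\Lambda$.
\end{defn}

The limit of $\La(n,P)/\midbin$ is known when the Hasse diagram of $P$ is a tree (Bukh \cite{Bukh}), but not for the diamond. There the coefficient of $\midbin$ in the upper bound was lowered to $2.296$ by Griggs, Li and Lu \cite{GLL}, to about $2.283$ by Axenovich, Manske and Martin \cite{AMM}, to $2.273$ again in \cite{GLL}, and to $2.25$ by Kramer, Martin and Young \cite{KMY}, who used flag algebras. Gr\'osz, Methuku and Tompkins \cite{GMT} then reached $\frac{3+\sqrt2}{2}<2.20711$. (A preprint of Kramer and Martin \cite{KM} claims $2.206653$, by an argument relying on \cite{KMY} and on computer algebra. The recent paper \cite{Tompkins} lists the bound of \cite{GMT} as the best known.)

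For families within the three middle levels, the coefficient $\frac{3+\sqrt2}{2}$ had been obtained in \cite{AMM}. It was improved to about $2.1547$ by Manske and Shen \cite{MS} and to $2.15121$ by Balogh, Hu, Lidick\'y and Liu \cite{BHLL}. In the other direction, Tompkins \cite{Tompkins} recently constructed diamond-free families with coefficient about $2.1479$, which disproves the conjecture that the right coefficient is $2$.

\begin{defn}
By a \emph{chain} we mean a maximal chain $\emptyset=S_0\subset S_1\subset\dots\subset S_n=[n]$. We identify it with the ordering $e_1,\dots,e_n$ of $[n]$ for which $S_k=\{e_1,\dots,e_k\}$. Random chains are always uniformly distributed. The \emph{Lubell function} of $\F\subseteq2^{[n]}$ is $l(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}$.
\end{defn}

\begin{observation}[Lubell \cite{Lubell}]\label{obs:lubell}
A random chain passes through a set $F$ with probability $\binom{n}{|F|}^{-1}$. Hence $l(\F)$ is the expected number of members of $\F$ on a random chain. Also, $|\F|\le l(\F)\midbin$.
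\end{observation}

\begin{defn}[\cite{GMT}]
A chain is \emph{maximal--non-maximal (MNM)} with respect to $\F$ if it meets $\F$ and the last member of $\F$ on it is not maximal in $\F$ under inclusion.
\end{defn}

Section~\ref{sec:lambda} is devoted to the following inequality.

\begin{lem}\label{lem:main}
Let $n\ge m\ge2$ be integers, and let $\G\subseteq2^{[n]}$ be a $\Lambda$-free family with $1\le|G|\le n-m$ for all $G\in\G$. Let $c$ be the probability that a random chain is MNM with respect to $\G$. Then for every $\kappa\ge1$,
\[
l(\G)\le1+\frac1{4\kappa}+(\kappa-1)c+\frac{4\kappa}{m}.
\]
\end{lem}

The best choice of $\kappa$ makes the main term $1+\sqrt c-c$ for $0<c\le\frac14$, and $\frac54$ for $c\ge\frac14$. So, apart from its error term, this is the key lemma of \cite{GMT} written in terms of tangent lines. In Section~\ref{sec:diamond} we deduce from it the main theorem of \cite{GMT}, with $O(1/n)$ in place of $o(1)$.

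\begin{thm}\label{thm:main}
$\La(n,\Q_2)\le\left(\frac{3+\sqrt2}{2}+O\!\left(\frac1n\right)\right)\midbin<\bigl(2.20711+o(1)\bigr)\midbin$.
\end{thm}

The new part of this paper is the proof of Lemma~\ref{lem:main}. In \cite{GMT} the lemma is strengthened by a forbidden set and a forbidden antichain and is then proved by induction. The inductive step needs two inequalities for piecewise defined functions of four variables, which are verified in an appendix. None of this is needed here, although an exchange of two consecutive elements of an ordering, which we use, also occurs in that induction. Section~\ref{sec:diamond} is a shortened form of the deduction in \cite{GMT}, which builds on \cite{AMM} and on the grouping of chains by their first member from \cite{GLL,KMY}. The only outside result we use is a standard binomial tail bound.

\section{$\Lambda$-free families -- Proof of Lemma~\ref{lem:main}}\label{sec:lambda}

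\subsection{Definitions}

In this section a \emph{member} is a member of $\G$, and $S+e$ stands for $S\cup\{e\}$. That $\G$ is $\Lambda$-free means that
\begin{equation}\label{eq:lambda}
\text{a set which properly contains two members is not a member.}
\end{equation}
In particular, a non-maximal member properly contains no member. A chain has at most two members, and at most one non-maximal member. The chains through a non-maximal member are of two kinds: the MNM chains, which have one member, and the chains with two members.

\begin{defn}
A set is \emph{free} if it has at most $n-m$ elements and none of its subsets, itself included, is a member. For a chain $e_1,\dots,e_n$, let $t$ be the largest index such that $S_t$ is free.
\end{defn}

The empty set is free, and so are subsets of free sets. Thus $S_k$ is free exactly when $k\le t$. As $t\le n-m\le n-2$, the element $e_{t+2}$ exists.

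\begin{notation}
For $0\le k\le t$, define three subsets of $[n]\setminus S_k$, which depend only on $e_1,\dots,e_k$:
\begin{align*}
X_k&=\{e: S_k+e\text{ is not free}\},\\
R_k&=\{e: \text{exactly one of }S_0+e,\dots,S_k+e\text{ is a member, and it is non-maximal}\},\\
B_k&=\{e: S_k+e\text{ is a member, and so is }S_i+e\text{ for some }i<k\}.
\end{align*}
Let $x_k,r_k,b_k$ be their densities in $[n]\setminus S_k$, that is, their sizes divided by $n-k$. Put
\[
z_k=\max(b_k,r_k),\qquad d_k=z_k-b_k,\qquad\text{so that }0\le d_k\le r_k.
\]
\end{notation}

One may think of $R_k$ as the elements that have produced one member and are waiting for a second, and of $B_k$ as those that have just produced their second. The definitions and \eqref{eq:lambda} give
\begin{equation}\label{eq:facts}
B_0=\emptyset,\qquad B_k\cap R_k=\emptyset,\qquad B_k\cup R_k\subseteq X_k,\qquad B_{k+1}\subseteq R_k\ \text{ for }k<t.
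\end{equation}
For the last inclusion, note that if $e\in B_{k+1}$, then the member $S_{k+1}+e$ properly contains exactly one member, which is non-maximal and is one of $S_0+e,\dots,S_k+e$.

\begin{example}
The extremal example in \cite{GMT} illustrates the notation. Let $A\subset[n]$ have size $an$, and let $\G$ consist of the singletons in $A$ and the pairs not contained in $A$. With probability $a$ we have $t=0$, $R_t=A$ and $B_t=\emptyset$. Otherwise $t=1$, $R_t=\emptyset$ and $B_t=A$. Up to terms tending to $0$, therefore, $z_t=a$, $\E d_t=c=a^2$ and $l(\G)=1+\E b_t=1+a-a^2$.
\end{example}

\emph{Outline of the proof:} Up to errors of order $1/m$, Subsection~\ref{sub:chains} shows that $l(\G)\le1+\E b_t$ and $c=\E r_t$, and Subsection~\ref{sub:sum} shows that $\E z_t^2\le\E d_t$. As $b_t=z_t-d_t$ and $d_t\le r_t$, the lemma then follows by completing a square.

\subsection{Chain calculations}\label{sub:chains}

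\begin{prop}\label{prop:chains}
For a random chain, $c=\Pr(e_{t+2}\in R_t)$ and $l(\G)\le1+\Pr(e_{t+2}\in B_t)$.
\end{prop}

\begin{proof}
Let $p_j$ be the probability that a random chain has exactly $j$ members. Then $l(\G)=p_1+2p_2=1+p_2-p_0$. Throughout the proof we write $e=e_{t+2}$.

Consider the chains for which $S_i+e$ is a non-maximal member for some $i\le t$. This $i$ is unique. Moving $e$ to position $i+1$ in the ordering gives the chain
\begin{equation}\label{eq:new}
S_0,\dots,S_i,\quad S_i+e,\dots,S_t+e,\quad S_{t+2},\dots,S_n.
\end{equation}
This operation is a bijection onto the set of all chains through a non-maximal member. To invert it, delete from the ordering the element that completes the non-maximal member, and reinsert it directly after the shortest non-free initial segment of the remaining sequence. Such a segment exists because $n-1>n-m$. It extends beyond the place of the deletion because proper subsets of a non-maximal member are free.

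The first block of \eqref{eq:new} has no member, since its sets are free. Neither has the last block. Indeed, $S_{t+1}$ is not free, so either the sets of that block are too large, or they properly contain both $S_i+e$ and a member $G\subseteq S_{t+1}$. In the second case $G\ne S_i+e$ because $e\notin S_{t+1}$, and \eqref{eq:lambda} applies. Thus all members on \eqref{eq:new} lie in the middle block. Since $S_h+e$ is not a member for $h<i$, the chain \eqref{eq:new} is MNM exactly when $e\in R_t$, and has two members exactly when $e\in B_j$ for some $j\le t$. Hence
\[
c=\Pr(e\in R_t),\qquad p_2=\Pr(e\in B_j\text{ for some }j\le t).
\]

Now take a chain with $e\in B_j$ for some $j<t$, and exchange $e_{t+1}$ and $e_{t+2}$. The set $S_t+e$ properly contains two members. So the new chain has no member: its sets up to $S_t$ are free, and the later ones are excluded by \eqref{eq:lambda}. It also has the same value of $t$, so the exchange is injective. Hence
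\[
p_0\ge\Pr(e\in B_j\text{ for some }j<t),
\]
and $p_2-p_0\le\Pr(e\in B_t)$ follows.
\end{proof}

Once $e_1,\dots,e_{t+1}$ are revealed, $t$, $B_t$ and $R_t$ are known, and $e_{t+2}$ is uniform in $[n]\setminus S_{t+1}$. This set is $[n]\setminus S_t$ with one point removed, and removing a point from a set of size $n-t\ge m$ changes the density of any subset by at most $1/m$. So Proposition~\ref{prop:chains} gives
\begin{equation}\label{eq:densities}
l(\G)\le1+\E b_t+\frac1m,\qquad \E d_t\le\E r_t\le c+\frac1m.
\end{equation}

\subsection{A telescoping sum}\label{sub:sum}

\begin{prop}\label{prop:sum}
$\E z_t^2\le\E d_t+\frac3m$.
\end{prop}

\begin{proof}
By \eqref{eq:facts} we have $z_k\le r_k+b_k\le x_k\le1$. For $k\le t$ this gives
\[
z_k^2-b_k^2\le x_kd_k,
\]
because either both sides vanish, or $z_k=r_k$ and the left side is $(r_k+b_k)d_k$. For $k<t$ we have $B_{k+1}\subseteq R_k$ and $n-k-1\ge m$. Hence $b_{k+1}\le(1+\frac1m)z_k$, and so
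\[
b_{k+1}^2-z_k^2\le\frac{3z_k^2}{m}\le\frac{3x_k}{m}.
\]
Since $b_0=0$, every chain satisfies
\[
z_t^2=\sum_{k=0}^{t}\bigl(z_k^2-b_k^2\bigr)+\sum_{k=0}^{t-1}\bigl(b_{k+1}^2-z_k^2\bigr)\le\sum_{k=0}^{t}x_k\Bigl(d_k+\frac3m\Bigr).
\]
Given $e_1,\dots,e_k$ with $S_k$ free, $x_k$ and $d_k$ are known, and $t=k$ holds exactly when $e_{k+1}\in X_k$, which has probability $x_k$. Therefore
\[
\E z_t^2\le\sum_{k}\E\Bigl[\mathbf 1_{t\ge k}\,x_k\Bigl(d_k+\frac3m\Bigr)\Bigr]=\sum_{k}\E\Bigl[\mathbf 1_{t=k}\Bigl(d_k+\frac3m\Bigr)\Bigr]=\E d_t+\frac3m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
From $(2\kappa z_t-1)^2\ge0$ we get $z_t\le\frac1{4\kappa}+\kappa z_t^2$. By Proposition~\ref{prop:sum},
\[
\E b_t=\E z_t-\E d_t\le\frac1{4\kappa}+(\kappa-1)\E d_t+\frac{3\kappa}m.
\]
As $\kappa\ge1$, the two inequalities in \eqref{eq:densities} now yield
\[
l(\G)\le1+\frac1{4\kappa}+(\kappa-1)c+\frac{1+(\kappa-1)+3\kappa}{m}=1+\frac1{4\kappa}+(\kappa-1)c+\frac{4\kappa}m.\qedhere
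\]
\end{proof}

\section{Diamond-free families -- Proof of Theorem~\ref{thm:main}}\label{sec:diamond}

Let $n\ge6$, put $m=\lfloor n/3\rfloor$, and let $\F\subseteq2^{[n]}$ be diamond-free. By Hoeffding's inequality \cite{Hoeffding}, at most $2^{n+1}\exp(-n/18)$ subsets of $[n]$ have a size differing from $n/2$ by $n/6$ or more. Since $\midbin\ge2^n/(n+1)$, this number is $O(1/n)\midbin$. So we may assume that $m\le|F|\le n-m$ for all $F\in\F$. By Observation~\ref{obs:lubell} it suffices to prove that
\[
l(\F)\le2+\lambda+\frac5m,\qquad\text{where }\lambda=\frac{\sqrt2-1}{2}.
\]
We will use Lemma~\ref{lem:main} with $\kappa=1+\lambda$, for which $\frac1{4\kappa}=\kappa-1=\lambda$ and $4\kappa<5$.

Let $u$ and $v$ be the probabilities that a random chain passes through a minimal and through a maximal member of $\F$, respectively. Replacing every member by its complement exchanges $u$ and $v$, and preserves $l(\F)$ and our assumptions. So we may assume that $u\le v$. Let $M$ be the event that the chain is MNM with respect to $\F$. An MNM chain passes through no maximal member, so
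\begin{equation}\label{eq:sym}
u+\Pr(M)\le v+\Pr(M)\le1.
\end{equation}

Let $N$ be the number of members of $\F$ on the chain. If the chain passes through no minimal member, then $N\le2$. Otherwise three members on it, together with a member below the first of them, would form a diamond.

For a minimal member $A$, let $H_A$ be the event that the chain passes through $A$. These events are disjoint and their probabilities sum to $u$. The family
\[
\G_A=\{F\setminus A: F\in\F,\ F\supsetneq A\}
\]
is $\Lambda$-free, since a $\Lambda$ above $A$ would form a diamond with $A$. Its ground set $[n]\setminus A$ has $n-|A|\ge m$ elements, and its members have sizes between $1$ and $n-|A|-m$. Given $H_A$, the elements added after $A$ form a random chain of $2^{[n]\setminus A}$, which has exactly $N-1$ members of $\G_A$. If that chain is MNM with respect to $\G_A$, then $M$ holds. Lemma~\ref{lem:main} therefore gives
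\[
\E[N\mid H_A]=1+l(\G_A)\le2+\lambda+\lambda\,\Pr(M\mid H_A)+\frac5m,
\]
where $l(\G_A)$ is computed in $2^{[n]\setminus A}$. Averaging over the events $H_A$ and the event that none of them occurs, and using \eqref{eq:sym}, we obtain
\[
l(\F)=\E N\le2+\lambda\bigl(u+\Pr(M)\bigr)+\frac5m\le2+\lambda+\frac5m=\frac{3+\sqrt2}{2}+\frac5m.
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
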